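\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{Low-energy resolvent estimates for attractive potentials of optimal regularity}
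\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We prove Rellich's theorem, the limiting absorption principle and Sommerfeld's uniqueness theorem, down to energy zero, for slowly decaying attractive potentials that are merely measurable in the angular variables and have a Dini continuous radial derivative. Counterexamples show that the Dini condition cannot be weakened. We also find the optimal region of spectral parameters for the resolvent bounds, and the optimal range of weights for the radiation condition bounds.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the resolvent $R(z)=(H-z)^{-1}$, for $z$ near the threshold $0$, of
\[
H=\tfrac12p^2+V+q,\qquad p=-\ii\nabla,
\]
on $\cH=L^2(\R^d)$, $d\ge1$. The potential $V$ is negative, is of size $|x|^{-\nu}$ with $0<\nu<2$, and obeys a virial condition. The perturbation $q$ is of short range relative to $V$.

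The subject goes back to Yafaev \cite{Y} and Nakamura \cite{N}. For smooth $V$, Fournais--Skibsted \cite{FS} proved the limiting absorption principle (LAP) in weighted $L^2$ spaces, for $z$ in a sector. Skibsted \cite{S} added Besov space bounds and a microlocal Sommerfeld uniqueness theorem. These two papers need no symmetry. It is remarked in \cite{S} that two derivatives of $V$ suffice for the resolvent bounds, whereas the radiation condition there uses derivatives of all orders. See also \cite{DS,R,Su}, and \cite{IS,L} for strictly positive energies. Ito--Tagawa \cite{IT} obtained Rellich's theorem, the LAP, radiation condition bounds and Sommerfeld uniqueness for $V\in C^2$, at the price of spherical symmetry. They left the removal of the symmetry for future work.

We remove the symmetry and determine how much regularity is needed.
\begin{enumerate}
\item Rellich's theorem, the Besov space bounds, the LAP and Sommerfeld uniqueness hold with no angular regularity at all, provided the radial derivative of $V$ is Dini continuous. For every modulus of continuity that is not Dini, the first two fail.
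\item The resolvent bounds hold beyond sectors, in a region tangent to the negative axis. This region is optimal for every potential in our class.
\item Under a H\"older condition, radiation condition bounds hold for the full range of weights, endpoint included. In the symmetric case we also extend the bounds of \cite{IT}, in their original form, up to the optimal exponent.
\end{enumerate}
Like \cite{IT}, and unlike \cite{FS,S}, we do not treat local singularities.

The use of weighted commutators followed by a compactness argument is taken from \cite{IS,IT}. Cutting off in the normalized radial momentum is an idea from \cite{FS,S}. Here we quantize that cutoff as a Fourier multiplier in a single variable. It then commutes exactly with the spherical Laplacian, and $V$ is never differentiated in the angles. Our Dini condition is a threshold analogue of the $C^{1,1}$ condition of Mourre theory \cite{ABG}.

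\subsection{Basic settings}

\subsubsection{The potential}

We write $x=r\omega$ with $r=|x|$, and $\langle x\rangle=(1+x^2)^{1/2}$, $p_r=-\ii\partial_r$, $p^\perp=p-\omega p_r$. Let $1_0$ be the characteristic function of $\{r<2\}$, and $1_j$, $j\ge1$, that of $\{2^j\le r<2^{j+1}\}$. A \emph{modulus} is a continuous, concave, nondecreasing function $\varpi\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$.

\begin{assumption}\label{as:1}
Let $V,q\in L^\infty(\R^d;\R)$. There are $\nu,\epsilon\in(0,2)$, $c,C>0$, $r_0\ge1$ and a modulus $\varpi$ such that, in $\{r\ge r_0\}$, the function $V$ is $C^1$ along each ray and
\begin{gather}
cr^{-\nu}\le -V\le Cr^{-\nu},\qquad |r\partial_rV|\le Cr^{-\nu},\qquad r\partial_rV\le-(2-\epsilon)V,\label{eq:V1}\\
|(r\partial_rV)(\ee^tx)-(r\partial_rV)(x)|\le\varpi(t)r^{-\nu}\quad\text{for }0\le t\le1.\label{eq:V2}
\end{gather}
Moreover,
\begin{equation}\label{eq:V3}
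\int_0^1\frac{\varpi(t)}t\dd t<\infty,\qquad \sum_{j\ge0}2^{j(1+\nu/2)}\|1_jq\|_{L^\infty}<\infty.
\end{equation}
\end{assumption}

For the quantitative results we need more.

\begin{assumption}\label{as:2}
Assumption~\ref{as:1} holds, and for some $\nu'\in(\nu,2]$
\[
\varpi(t)=Ct^\sigma,\qquad |q|\le C\langle x\rangle^{-1-\nu'/2};\qquad \sigma=\tfrac{\nu'-\nu}{2-\nu}\in(0,1].
\]
\end{assumption}

\begin{remark}
The hypotheses of \cite{IT} imply Assumption~\ref{as:2}. So does $V=-m(\omega)\langle x\rangle^{-\nu}$, $q=0$, for any measurable $m$ bounded between two positive constants.
\end{remark}

\subsubsection{Agmon--H\"ormander spaces}

Fix a smooth function $U$ on $[0,\infty)$, for instance $U=\langle r\rangle^{-\nu}$, such that
\[
U\asymp\langle r\rangle^{-\nu},\qquad |\partial_r^nU|\le C_n\langle r\rangle^{-\nu-n},\qquad \partial_r(r^2U)\ge crU\ \text{ for }r\ge r_0.
\]
Here $\asymp$ means comparability up to constants. By \eqref{eq:V1} we can fix $\delta\in(0,1]$ with
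\begin{equation}\label{eq:delta}
\partial_r(-r^2V)\ge\delta^2\partial_r(r^2U)\quad\text{for all large }r.
\end{equation}
For $\lambda\in\R$ let $\lambda_\pm=\max\{\pm\lambda,0\}$ and
\[
a=(2\lambda_++2U)^{1/2},\qquad \tau=\langle x\rangle/a.
\]
The spaces $\cB(\lambda)$ and $\cB^*(\lambda)$ are defined by the norms
\[
\|\psi\|_{\cB(\lambda)}=\sum_j\|\tau^{1/2}1_j\psi\|,\qquad \|\phi\|_{\cB^*(\lambda)}=\sup_j\|\tau^{-1/2}1_j\phi\|,
\]
and $\cB_0^*(\lambda)\subset\cB^*(\lambda)$ by the condition $\|\tau^{-1/2}1_j\phi\|\to0$. For $r\ge1$ our $\tau$ is comparable to the effective time of \cite{IT}. Hence these are the spaces of that paper, with norms that are equivalent uniformly for bounded $\lambda$.

\subsubsection{Radial frequency}

Fix a smooth $\zeta_1(r)\in[0,1]$ that is $0$ for $r\le r_0+1$ and $1$ for $r\ge r_0+2$. We use the Liouville transform
\[
(J\phi)(s,\omega)=\zeta_1r^{(d-1)/2}a^{1/2}\phi(r\omega),\qquad s=\int_0^ra(\lambda,r')\dd r',
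\]
extended by zero to $s\le0$. It is a function on $\R$ with values in $L^2(\mathbb S^{d-1})$. For such functions put $I_0=(-\infty,2)$, $I_j=[2^j,2^{j+1})$, and
\[
\|u\|_j=2^{-j/2}\|u\|_{L^2(I_j)},\qquad \|u\|_{B^*}=\sup_j\|u\|_j,\qquad \|f\|_B=\sum_j2^j\|f\|_j.
\]
Let $B^*_0\subset B^*$ be defined by $\|u\|_j\to0$. Radial weights such as $\tau$ are regarded as functions of $s$, constant for $s\le0$. Finally, let $D=-\ii\partial_s$, and let $\cG$ be the set of smooth real functions $g$ on $\R$ with $g'\in C_{\mathrm c}^\infty(\R)$.

\subsection{Main results}

\subsubsection{Rellich's theorem}

\begin{theorem}\label{thm:rellich}
Suppose Assumption~\ref{as:1}, and let $\lambda\ge0$. The only distributional solution $\phi\in\cB_0^*(\lambda)$ of $(H-\lambda)\phi=0$ is $\phi=0$.
\end{theorem}

\subsubsection{LAP bounds}

For $z=\lambda\pm\ii\mu$ with $\mu>0$ put $\kappa(z)=\lambda_-^{(2+\nu)/(2\nu)}/\mu$. For $\rho,K>0$ and $\vartheta\in(\pi/2,\pi)$ let
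\begin{align*}
\Omega_\pm(\rho,K)&=\{z;\ |z|<\rho,\ \pm\Im z>0,\ \kappa(z)\le K\},\\
\Gamma_\pm(\rho,\vartheta)&=\{z;\ 0<|z|<\rho,\ 0<\pm\arg z<\vartheta\}.
\end{align*}
Since $(2+\nu)/(2\nu)>1$, every sector $\Gamma_\pm$ lies in some $\Omega_\pm$, and $\kappa(z)\to0$ as $z\to0$ in a sector.

\begin{theorem}\label{thm:bound}
Suppose Assumption~\ref{as:1}, and let $\rho,K>0$. There is $C>0$ such that
\[
\|R(z)\psi\|_{\cB^*(\lambda)}+\|a^{-1}pR(z)\psi\|_{\cB^*(\lambda)}\le C\|\psi\|_{\cB(\lambda)}
\]
for all $z=\lambda\pm\ii\mu\in\Omega_\pm(\rho,K)$ and $\psi\in\cB(\lambda)$. In particular, the spectrum of $H$ in $[0,\infty)$ is purely absolutely continuous.
\end{theorem}

\subsubsection{Radiation conditions}

\begin{theorem}\label{thm:som}
Suppose Assumption~\ref{as:1}, and let $\lambda\ge0$.
\begin{enumerate}
\item As $z\to\lambda$ with $\pm\Im z>0$ and $\kappa(z)\to0$, the operator $\langle x\rangle^{-t}R(z)\langle x\rangle^{-t}$ converges in norm for each $t>1/2+\nu/4$. The limiting resolvents $R(\lambda\pm\ii0)$ extend to bounded operators $\cB(\lambda)\to\cB^*(\lambda)$.
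\item Fix $g\in\cG$ with $g=1$ on $(-\infty,0]$ and $\supp g\subset(-\infty,\delta)$. Let $\psi\in\cB(\lambda)$, and let $\phi\in\langle x\rangle^t\cH$ for some $t\in\R$. Then $\phi=R(\lambda\pm\ii0)\psi$ if and only if
\[
(H-\lambda)\phi=\psi\qquad\text{and}\qquad g(\pm D)J\phi\in B_0^*.
\]
\end{enumerate}
\end{theorem}

Without symmetry, zero-energy orbits need not become radial. This is why the radiation condition above is one-sided. It takes the classical form as soon as $V$ is asymptotically symmetric, at any rate of convergence.

\begin{corollary}\label{cor:som}
Suppose Assumption~\ref{as:1}, and that $\sup_{\omega,\omega'}|V(r\omega)-V(r\omega')|=o(r^{-\nu})$. Let $\lambda\ge0$, $\psi\in\cB(\lambda)$ and $\phi\in\cB^*(\lambda)$. Then $\phi=R(\lambda\pm\ii0)\psi$ if and only if
\[
(H-\lambda)\phi=\psi\qquad\text{and}\qquad a^{-1}\bigl(p_r\mp|2(\lambda-V)|^{1/2}\bigr)\phi\in\cB_0^*(\lambda).
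\]
\end{corollary}

The critical exponent for the weighted bounds is
\[
\beta_c=\tfrac{\nu'-\nu}{2+\nu}=\sigma\beta_0,\qquad \beta_0=\tfrac{2-\nu}{2+\nu}.
\]

\begin{theorem}\label{thm:rad}
Suppose Assumption~\ref{as:2}, and fix $\rho$ and $\vartheta$. The following bounds hold for $\phi=R(z)\psi$, uniformly in $z=\lambda\pm\ii\mu\in\Gamma_\pm(\rho,\vartheta)$ and $\psi\in\tau^{-\beta}\cB(\lambda)$, and also for the boundary values $z=\lambda\pm\ii0$, $0\le\lambda<\rho$.
\begin{enumerate}
\item If $0\le\beta\le\beta_c$, $g\in\cG$ and $\supp g\subset(-\infty,\delta)$, then
\begin{equation}\label{eq:rad1}
\|\tau^\beta(1+\mu\tau)^{1/2}g(\pm D)J\phi\|_{B^*}\le C\|\tau^\beta\psi\|_{\cB(\lambda)}.
\end{equation}
\item Suppose also that, for $r\ge r_0$, the potential $V$ is spherically symmetric and $C^2$ with $|\partial_r^2V|\le Cr^{-\nu-2}$. If $0\le\beta<\beta_c$, then, with the principal square root,
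\begin{equation}\label{eq:rad2}
\bigl\|\tau^\beta a^{-1}\bigl(p_r\mp\sqrt{2(z-V)}\bigr)\phi\bigr\|_{\cB^*(\lambda)}+\|\tau^{\beta-1/2}a^{-1}p^\perp\phi\|\le C\|\tau^\beta\psi\|_{\cB(\lambda)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:holder}
Suppose Assumption~\ref{as:2}, and let $0<\beta\le\beta_c$. For $z,z'$ in the same sector $\Gamma_\pm(\rho,\vartheta)$, and with $\tau$ taken at $\lambda_0=\min\{\Re z,\Re z'\}$,
\[
\|\tau^{-\beta}(R(z)-R(z'))\tau^{-\beta}\|_{\cB(\lambda_0)\to\cB^*(\lambda_0)}\le C|z-z'|^\beta.
\]
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item In \cite{IT}, the bound \eqref{eq:rad2} is stated for $\beta$ below the minimum of $\beta_c$, $\beta_0/2$ and a number depending on $\epsilon$. For $\nu=1$, $\nu'=2$ that minimum is at most $1/6$, while $\beta_c=1/3$. The phase in \cite{IT} contains an additional term of order $r^{-1}$. Its contribution is controlled by Theorem~\ref{thm:bound}, because $\tau^\beta\le C\langle x\rangle a$. We make no claim about \eqref{eq:rad2} at $\beta=\beta_c$.
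\item For smooth $V$, H\"older continuity of every order below $\beta_c$ in weighted $L^2$ spaces is contained in \cite[Theorem~1.1]{FS}. The low regularity and the endpoint are what Corollary~\ref{cor:holder} adds.
\end{enumerate}
\end{remarks}

\subsubsection{Optimality}

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item Under Assumption~\ref{as:1}, negative eigenvalues of $H$ accumulate at $0$. There is $c>0$ such that, for every such eigenvalue $\lambda$ close to $0$ and every $\mu>0$,
\[
\|R(\lambda\pm\ii\mu)\|_{\cB(\lambda)\to\cB^*(\lambda)}\ge c\,\kappa(\lambda\pm\ii\mu).
\]
\item Let $\nu\in(0,2)$, and let $\varpi$ be any modulus with $\int_0^1\varpi(t)t^{-1}\dd t=\infty$. There is a smooth, spherically symmetric $V$ satisfying \eqref{eq:V1}, and \eqref{eq:V2} with the modulus $C\varpi$, such that for $q=0$ the equation $H\phi=0$ has a nonzero solution in $\cB_0^*(0)$, and $\|R(\ii\mu)\|_{\cB(0)\to\cB^*(0)}\to\infty$ as $\mu\downarrow0$.
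\item For all $0<\nu<\nu'\le2$ there are $V,q$ as in Theorem~\ref{thm:rad}(2) for which \eqref{eq:rad1} and \eqref{eq:rad2} fail for every $\beta>\beta_c$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:cl} explains the classical picture, and Section~\ref{sec:com} turns it into a commutator estimate. From that estimate we derive Theorem~\ref{thm:rellich} in Section~\ref{sec:rel}, Theorem~\ref{thm:bound} in Section~\ref{sec:lap}, and the results on radiation conditions in Section~\ref{sec:rad}. Theorem~\ref{thm:opt} is proved in Section~\ref{sec:opt}.

\section{Classical mechanics}\label{sec:cl}

Put
\[
k=ra,\qquad N=2r^2(\lambda_+-V).
\]
By \eqref{eq:V1} and \eqref{eq:delta}, for large $r$,
\begin{equation}\label{eq:vir}
r\partial_rN\ge\epsilon N,\qquad \partial_rN\ge\delta^2\partial_r(k^2),\qquad \partial_rk\asymp a.
\end{equation}
The rest of this section is motivation only. Let $V$ be smooth, and consider an orbit of $\frac12p^2+V$ with energy $\lambda\ge0$. Then $\frac{\mathrm d}{\mathrm dt}(x\cdot p)=\partial_rN/(2r)$. Hence, for large $r$, the normalized radial momentum $\xi=p_r/a=x\cdot p/k$ satisfies
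\[
\dot\xi=\frac{\partial_rN-\xi^2\partial_r(k^2)}{2rk}\ge(\delta^2-\xi^2)\frac{\partial_rk}r.
\]
No angular derivative of $V$ occurs. In the symmetric case one can take $U=-V$. Then $\xi$ itself increases, which is the basis of \cite{IT}. In general $\xi$ is known to increase only while $|\xi|<\delta$. We therefore use a monotone function of $\xi$ that varies only in this window. After the Liouville transform, $\xi$ becomes the symbol of $D$.

\section{Commutator estimate}\label{sec:com}

Assumption~\ref{as:1} is in force until the end of Section~\ref{sec:rad}. We write $z=\lambda+\ii\mu$ and abbreviate $\cB=\cB(\lambda)$, $\cB^*=\cB^*(\lambda)$. All constants are uniform in $|z|\le\rho$ and in the parameter $R\ge1$ introduced below. Inner products are linear in the second entry. The main results are proved for the upper sign; the lower sign follows by complex conjugation.

\subsection{Reduction to the line}

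Let $\phi,\psi\in L^2_{\mathrm{loc}}$ and $(H-z)\phi=\psi$. Then $\phi\in H^2_{\mathrm{loc}}$, and for real Lipschitz $\eta$ of compact support
\begin{equation}\label{eq:ims}
\tfrac12\|p\eta\phi\|^2+\langle\eta\phi,(V+q-\lambda)\eta\phi\rangle=\Re\langle\eta^2\phi,\psi\rangle+\tfrac12\|(\nabla\eta)\phi\|^2.
\end{equation}
Take for $\eta$ a dyadic cutoff. Since $\lambda-V-q+|\nabla\eta|^2\le Ca^2$ and $\tau a^2\ge c$, we get
\begin{equation}\label{eq:ell}
\|\tau^{-1/2}a^{-1}1_jp\phi\|\le C\sum_{|i-j|\le1}\bigl(\|\tau^{-1/2}1_i\phi\|+\|\tau^{1/2}1_i\psi\|\bigr).
\end{equation}

Let $\Lambda\ge0$ be minus the Laplacian of $\mathbb S^{d-1}$, with $\Lambda=0$ if $d=1$. A direct calculation shows that $u=J\phi$ solves
\begin{equation}\label{eq:line}
\bigl(D^2+k^{-2}(\Lambda-N)+h-\ii\gamma\bigr)u=f-\tilde qu,
\end{equation}
where
\begin{gather*}
h=2\lambda_-a^{-2},\qquad\gamma=2\mu a^{-2},\qquad f=2a^{-3/2}r^{(d-1)/2}\bigl(\zeta_1\psi+[H,\zeta_1]\phi\bigr),\\
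\tilde q=2a^{-2}q+\tilde q_0,\qquad \tilde q_0=\tfrac{(d-1)(d-3)}4k^{-2}-a^{-3/2}\partial_r^2a^{-1/2}.
\end{gather*}
Note that $|\tilde q_0|\le Ck^{-2}$. The coefficients matter only for $r\ge r_0+1$. We extend them to all $s\in\R$ by replacing $r$ with a fixed smooth nondecreasing function of $r$, equal to $r$ for $r\ge r_0+1$ and to $r_0$ for $r\le r_0$. They are then constant for $s\le0$. Primes denote derivatives in $s$, except on functions of the frequency $\xi$.

Since $\partial_s=k^{-1}r\partial_r$, we have $k'\ge0$, $k'\asymp1$ for large $s$, and $k\asymp1+s_+$. Each dyadic shell in $r$ meets a bounded number of the intervals $I_j$, and conversely. Where $\zeta_1=1$ we have
\[
|\phi|^2\dd x=a^{-2}|u|^2\dd s\dd\omega,\qquad ka^{-2}\asymp\tau .
\]
Thus, outside a ball, the $\cB^*$ norm of $\phi$ corresponds to the $B^*$ norm of $u$, and the $\cB$ norm of $\psi$ to the $B$ norm of $f$. In the same way $a^{-1}p^\perp\phi$ corresponds to $k^{-1}\Lambda^{1/2}u$, and $a^{-1}p_r\phi$ to $Du$ up to a term bounded by $Ck^{-1}|u|$.

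Up to constant factors, $a$ is nonincreasing and $r^{\nu/2}a$ is nondecreasing. Also $\tau^{\beta_0}/k\asymp(r^{\nu/2}a)^{-1-\beta_0}$. Hence
\begin{equation}\label{eq:tau}
c\,\frac{k(t)}{k(s)}\le\frac{\tau(t)}{\tau(s)}\le C\Bigl(\frac{k(t)}{k(s)}\Bigr)^{1/\beta_0}\quad\text{for }s\le t,\qquad\text{and}\qquad\tau^{\beta_0}\le Ck.
\end{equation}

Errors will be measured by
\[
W_0=k^{-1}\varpi(k^{-1})\ge ck^{-2},\qquad W=W_0+|\tilde q|,\qquad \eta_j=2^j\|W\|_{L^\infty(I_j\times\mathbb S^{d-1})}.
\]

\begin{lemma}\label{lem:coef}
We have $|N'|\le Ck$, $N'\ge\delta^2(k^2)'-C$ and
\[
|N'(s)-N'(t)|\le C\langle s-t\rangle(k^2W_0)(s).
\]
The series $\sum\eta_j$ converges uniformly in $\lambda$. Under Assumption~\ref{as:2}, $\eta_j\le C2^{-j\sigma}$.
\end{lemma}

\begin{proof}
For large $s$ we have $N'=2ra^{-1}(2\lambda_+-2V-r\partial_rV)$. Together with \eqref{eq:vir} this gives the first two bounds.

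For the third, suppose first that $k(s)$ is large and $|s-t|\le ck(s)$ with $c$ small. Then $\log r$ changes by at most $C|s-t|/k(s)$ between $s$ and $t$. By \eqref{eq:V1} and \eqref{eq:V2}, the difference is at most $Ck\varpi(C|s-t|/k)$, which is at most $C\langle s-t\rangle k\varpi(1/k)$ by concavity. In the remaining cases $|N'(s)|+|N'(t)|\le C\langle s-t\rangle$, and $k^2W_0\ge c$.

The summability follows from \eqref{eq:V3}, from $ka^{-2}|q|\le Cr^{1+\nu/2}|q|$, and from $s\le Cr$. Under Assumption~\ref{as:2}, $k^{1+\sigma}a^{-2}|q|\le Cr^{\sigma-\nu'/2}a^{\sigma-1}\le C$, since $a\ge cr^{-\nu/2}$ and $\sigma\le1$.
\end{proof}

\subsection{Fourier multipliers}

A function $w>0$ on $\R$ is \emph{temperate} if $w(s)\le C\langle s-t\rangle^Cw(t)$. Powers of $k$, $a$, $\tau$ and $W_0$ are temperate. For temperate $w$, we write $b\in S(w)$ if $b$ is a smooth function of $s$ with $|b^{(n)}|\le C_nwk^{-n}$ for all $n$. For example, $k\in S(k)$ and $a^{-2}\in S(a^{-2})$. For an operator $E$ we write $E=O(w)$ if
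\[
\|1_{[i,i+1]}E1_{[j,j+1]}\|\le C_nw(i)\langle i-j\rangle^{-n}\qquad\text{for all }i,j\in\mathbb Z,\ n\ge0.
\]
This notation is compatible with products and adjoints. By Schur's test, $E=O(w)$ implies $\|w_1Ev\|\le C\|w_1wv\|$ for every temperate $w_1$. Using $w_1k^{\pm n}$ in place of $w_1$, one obtains the same bound in the norms of $B$ and $B^*$, and sees that $O(1)$ operators preserve $B_0^*$.

\begin{lemma}\label{lem:calc}
Let $g\in\cG$. Then $g(D)=O(1)$, and the following hold.
\begin{enumerate}
\item If $b$ is $C^1$ and $|b'|\le w$, then $[g(D),b]=O(w)$.
\item If $b\in S(w)$, then for all $i,j\ge0$
\[
D^i[g(D),b]D^j=O(w/k),\qquad D^i\bigl([g(D),b]+\ii b'g'(D)\bigr)D^j=O(w/k^2).
\]
\item $[g(D),N]=-\ii N'g'(D)+O(k^2W_0)$. If $g\in C_{\mathrm c}^\infty$, then $[g(D),N']=O(k^2W_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $g'(D)$ is $G(s-t)$ for a Schwartz function $G$. The operator $g(D)$ is bounded on $L^2$, and off the diagonal its kernel is $\ii G(s-t)/(s-t)$. So $g(D)=O(1)$. The kernel of $[g(D),b]$ is
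\[
-\ii G(s-t)\int_0^1b'\bigl(t+y(s-t)\bigr)\dd y.
\]
This gives (1). Subtracting $b'(s)$ from the integrand and differentiating in $s$ and $t$ gives (2). The same subtraction and Lemma~\ref{lem:coef} give the first part of (3). The second part follows from Lemma~\ref{lem:coef}, because $g(D)$ then has a Schwartz convolution kernel.
\end{proof}

\subsection{Main proposition}

Fix a smooth $\zeta_0(s)\in[0,1]$ that is $0$ for $s\le1$ and $1$ for $s\ge2$. For $M\ge1$ and $R\ge1$ let
\[
\alpha=\frac{M\zeta_0^2R}{s(s+R)},\qquad \theta=\theta_R=\exp\Bigl(-\int_s^\infty\alpha\Bigr),\qquad \Theta=\theta\Bigl(\frac R{k(k+R)}\Bigr)^{1/2}.
\]
Then $\theta\asymp\min\{k/R,1\}^M$ and $\alpha^{1/2}\in S(k^{-1/2})$, and both $\theta$ and $\Theta$ are temperate. For $R=2^j$ we have $\|v\|_j\le C\|\Theta v\|$. We write $w_j=w(2^j)$ for a weight $w$, and note that
\begin{equation}\label{eq:w}
w_j\theta_{2^j}\le Cw\qquad\text{if}\quad c\le\frac{w(t)}{w(s)}\le C\Bigl(\frac{k(t)}{k(s)}\Bigr)^M\ \text{ for }s\le t.
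\end{equation}

\begin{proposition}\label{prop:main}
Fix $M\ge1$ and $\delta_1\in(0,\delta)$. There is $\chi\in\cG$, positive on $(-\infty,\delta_1)$ and zero on $[\delta_1,\infty)$, with the following property. Suppose that either $\mu\ne0$, $\psi\in\cB$ and $\phi=R(z)\psi$, or else $z=\lambda\ge0$, $\phi\in\cB_0^*$ and $(H-\lambda)\phi=0$. Put
\[
u=J\phi,\qquad u_-=\chi(D)u,\qquad Y=\|\theta f\|_B+\|\theta Wu\|_B.
\]
Then, with $\gamma_-=\max\{-\gamma,0\}$,
\begin{equation}\label{eq:A}
\|\Theta u_-\|^2\le CY(\|\theta u_-\|_{B^*}+Y)+C\bigl\langle\theta u,\bigl(k^{-1}(h+|\gamma|)+\gamma_-\bigr)\theta u\bigr\rangle.
\end{equation}
If $z\in\Gamma_+(\rho,\vartheta)$, then also
\begin{equation}\label{eq:B}
\|\Theta u_-\|^2+\|\gamma^{1/2}\theta u_-\|^2\le CY(\|\theta u_-\|_{B^*}+Y)+C\|k^{-1}\gamma^{1/2}\theta u\|^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:ell}, $u$ and $Du$ lie in $B_0^*$. If $\mu\neq0$, then also $a^{-1}u\in L^2$. Multiplying $u$ by a smooth cutoff at $s\asymp n$ therefore produces a right-hand side in \eqref{eq:line} that converges in $B$ as $n\to\infty$, and all terms of \eqref{eq:A} and \eqref{eq:B} converge. So we may assume that $u$ has compact support. Below, a function of $\xi$ also denotes the corresponding function of $D$.

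\smallskip\noindent\textit{Step 1. Choice of $\chi$.}
Put
\[
\varsigma=k\alpha^{1/2},\qquad \varsigma_0=((k^2)'+1)^{1/2}.
\]
Both lie in $S(k^{1/2})$, and $\varsigma_0^2\asymp k$. Fix $\delta_2\in(\delta_1,\delta)$, and then $c_0>0$ with
\begin{equation}\label{eq:c0}
(\delta^2-\delta_2^2)\varsigma_0^2\ge c_0(2\varsigma^2+k).
\end{equation}
Choose real $\zeta,\ell\in C_{\mathrm c}^\infty(\R)$ such that $\zeta=0$ on $(-\infty,-\delta_1]$, $\zeta=1$ on $[-\delta_1/2,\delta_1]$, and $\ell(\xi)=(\delta_1-\xi)/L$ on $[-\delta_1,\delta_1]$. Here $L$ is a constant with $c_0L^2\ge12\delta_1^3$. For $\xi<\delta_1$ define
\[
\chi(\xi)=\exp\Bigl(-\int_{-\infty}^\xi\frac{\zeta^2}{\ell^2}\Bigr),\qquad\chi_1=\frac{\zeta\chi}{\ell},\qquad\chi_2=\frac{\zeta\chi}{\ell^2},
\]
with the quotients read as $0$ where $\zeta=0$. Extend all three functions by $0$ to $\xi\ge\delta_1$. They are smooth, $\chi_1$ and $\chi_2$ are supported in $[-\delta_1,\delta_1]$, and
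\begin{equation}\label{eq:chi}
-\chi'=\zeta\chi_2,\qquad\zeta\chi=\ell\chi_1,\qquad\ell\chi_2=\chi_1,\qquad -2\xi\chi^2+c_0\chi_1^2\ge\delta_1\chi^2.
\end{equation}
The last inequality is clear for $\xi\le-\delta_1/2$. On $[-\delta_1/2,\delta_1)$ it follows from $\chi_1^2\ge L^2\chi^2/(2\delta_1)^2$.

\smallskip\noindent\textit{Step 2. The commutator.}
Let $y=k^{-1}\theta u$. Since $\theta D\theta^{-1}=D+\ii\alpha$, equation \eqref{eq:line} becomes $Py=k\theta(f-\tilde qu)$, where
\[
P=Dk^2D+\Lambda-N+2\ii\varsigma D\varsigma+k^2(h-\ii\gamma)+b_0
\]
and $b_0=-kk''+2\alpha kk'-2\varsigma\varsigma'+k^2(\alpha'-\alpha^2)$ is real and bounded. Hence
\begin{equation}\label{eq:id}
-\Im\langle\chi y,\chi Py\rangle=-2\langle\varsigma\chi y,D\varsigma\chi y\rangle+\langle k\chi y,\gamma k\chi y\rangle-\Im\langle\chi y,[\chi,P]y\rangle.
\end{equation}
Choose $e\in C_{\mathrm c}^\infty$ with $0\le e\le\delta_2^2$ and $e(\xi)=\xi^2$ on $[-\delta_1,\delta_1]$. Put $Q=N'-(k^2)'e(D)$. The operator $\Lambda$ commutes with $\chi$, so Lemma~\ref{lem:calc} gives
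\[
[\chi,P]=\ii Q\chi'+O(k^2W_0)+E,\qquad E=[\chi,k^2(h-\ii\gamma)]=O(k(h+|\gamma|)).
\]
Set
\[
X=\|k\chi y\|_{B^*}+\|k^{1/2}\chi_1y\|+\|\chi\varsigma y\|+Y.
\]
For any $E_1=O(k^2W_0)$ we have $\|k^{-1/2}E_1y\|+\|k^{-1}E_1y\|_B\le C\|\theta W_0u\|_B$. Therefore
\begin{equation}\label{eq:err}
|\langle\chi y,E_1y\rangle|+|\langle\chi_1y,E_1y\rangle|\le CXY.
\end{equation}
This applies in particular to $E_1=O(1)$. Also, the left-hand side of \eqref{eq:id} is at most $CXY$, and
\[
\|k^{-1/2}y\|=\|k^{-3/2}\theta u\|\le CY.
\]

\smallskip\noindent\textit{Step 3. Positivity.}
By Lemma~\ref{lem:calc}, $[Q,\zeta]$ and $[\ell,Q]$ are $O(k^2W_0)$. From \eqref{eq:chi},
\begin{align*}
-\langle\chi y,Q\chi'y\rangle&=\langle\ell\chi_1y,Q\chi_2y\rangle+\langle\chi y,[Q,\zeta]\chi_2y\rangle\\
&=\langle\chi_1y,Q\chi_1y\rangle+\langle\chi_1y,[\ell,Q]\chi_2y\rangle+\langle\chi y,[Q,\zeta]\chi_2y\rangle.
\end{align*}
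The last two terms are covered by \eqref{eq:err}. Next, $Q=N'-\varsigma_0e(D)\varsigma_0+O(1)$, and by Lemma~\ref{lem:coef}
\[
N'-\varsigma_0e(D)\varsigma_0\ge(\delta^2-\delta_2^2)\varsigma_0^2-C.
\]
Using \eqref{eq:c0} and $\|[\chi_1,\varsigma]y\|\le CY$, we conclude that
\[
-\Re\langle\chi y,Q\chi'y\rangle\ge c_0\|\chi_1\varsigma y\|^2+c_0\|k^{1/2}\chi_1y\|^2-CXY.
\]
Further, $\varsigma\chi y=\chi\varsigma y+y_1$ with $\|y_1\|+\|Dy_1\|\le CY$, by Lemma~\ref{lem:calc}(2). So
\[
-2\langle\varsigma\chi y,D\varsigma\chi y\rangle\ge-2\langle\varsigma y,D\chi^2\varsigma y\rangle-CXY.
\]
Insert these two bounds in \eqref{eq:id}, and apply the last inequality of \eqref{eq:chi} on the Fourier side. The result is
\[
\delta_1\|\chi\varsigma y\|^2+c_0\|k^{1/2}\chi_1y\|^2+\langle k\chi y,\gamma k\chi y\rangle\le CXY+|\langle\chi y,Ey\rangle|.
\]
By Young's inequality, the second and third terms of $X$ can be absorbed on the left.

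\smallskip\noindent\textit{Step 4. Conclusion.}
We have $k\chi y=\theta u_-+O(k^{-1}\theta)u$ and $\Theta^2\le C\theta^2(\alpha+k^{-3})$. Thus
\[
\|k\chi y\|_{B^*}\le\|\theta u_-\|_{B^*}+CY,\qquad\|\Theta u_-\|\le C\|\chi\varsigma y\|+CY.
\]
The bounds
\[
|\langle\chi y,Ey\rangle|\le C\langle\theta u,k^{-1}(h+|\gamma|)\theta u\rangle,\qquad -\langle k\chi y,\gamma k\chi y\rangle\le C\langle\theta u,\gamma_-\theta u\rangle
\]
now give \eqref{eq:A}. In a sector $0\le h\le C\gamma$, and we use instead
\[
|\langle\chi y,Ey\rangle|\le\tfrac12\|\gamma^{1/2}k\chi y\|^2+C\|k^{-1}\gamma^{1/2}\theta u\|^2.
\]
Since $\|\gamma^{1/2}(k\chi y-\theta u_-)\|\le C\|k^{-1}\gamma^{1/2}\theta u\|$, this gives \eqref{eq:B}.
\end{proof}

\begin{corollary}\label{cor:two}
In the situation of Proposition~\ref{prop:main}, with $R=2^j$,
\[
\|u\|_j^2\le CY(\|\theta u\|_{B^*}+Y)+C\langle u,(k^{-1}h+|\gamma|)u\rangle.
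\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:A} to $\phi$ and to $\bar\phi$. This bounds $\|\Theta\chi(\pm D)u\|^2$ by the right-hand side. The function $1/(\chi(\xi)+\chi(-\xi))$ belongs to $\cG$, so the same bound holds for $\|\Theta u\|^2$.
\end{proof}

\section{Rellich's theorem}\label{sec:rel}

Let $\phi$ and $\lambda$ be as in Theorem~\ref{thm:rellich}. We first prove decay, and then vanishing.

\begin{proposition}\label{prop:decay}
For every $n$, the functions $\langle x\rangle^n\phi$ and $\langle x\rangle^np\phi$ are square integrable.
\end{proposition}

\begin{proof}
Here $h=\gamma=0$, and $f$ has compact support. Fix $M\ge1$ and let $w=\min\{k,L\}^M$ with $L\ge1$. Multiply the estimate of Corollary~\ref{cor:two} by $w_j^2$, use \eqref{eq:w}, and take the supremum in $j$. Since $\|wu\|_{B^*}$ is finite, we obtain
\[
\|wu\|_{B^*}\le C\|wf\|_B+C\sum_j\eta_j\|wu\|_j,
\]
with $C$ independent of $L$. By Lemma~\ref{lem:coef}, a fixed tail of the series can be absorbed on the left. Letting $L\to\infty$ gives $k^Mu\in B^*$. As $M$ is arbitrary and $k\ge cr^{1-\nu/2}$, the claim follows from this and \eqref{eq:ell}.
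\end{proof}

The second step is a form of the Kato--Agmon--Simon monotonicity argument; compare \cite[Theorem~2.4]{FS}.

\begin{proof}[Proof of Theorem~\ref{thm:rellich}]
Put $t=\log r$ and $v_n=r^{n+(d-2)/2}\phi(r\,\cdot)$ for $n\ge0$. Let dots denote $t$-derivatives, and let $(\cdot,\cdot)$ and $|\cdot|$ refer to $L^2(\mathbb S^{d-1})$. Then
\[
\ddot v_n-2n\dot v_n+(n^2+N-\Lambda)v_n=Fv_n,\qquad F=2r^2q+\tfrac{(d-2)^2}4.
\]
By \eqref{eq:V3}, $F^2=o(N)$. The energy $E_n=|\dot v_n|^2+(v_n,(n^2+N-\Lambda)v_n)$ is locally absolutely continuous, and
\[
\dot E_n=4n|\dot v_n|^2+(v_n,\dot Nv_n)+2\Re(\dot v_n,Fv_n).
\]
Since $\dot N\ge\epsilon N$, there is $t_0$ such that $\dot E_n\ge0$ on $[t_0,\infty)$ for all $n\ge1$. By Proposition~\ref{prop:decay}, $E_n$ is integrable there, so $E_n\le0$ on $[t_0,\infty)$. Consequently $n^2|v_0|^2\le|\Lambda^{1/2}v_0|^2$ for all $n$, and $\phi$ vanishes outside a ball.

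An $H^2_{\mathrm{loc}}(\R^d)$ function that satisfies $|\Delta\phi|\le C|\phi|$ and vanishes on a nonempty open set is zero \cite[Theorem~XIII.63]{RS}. Thus $\phi=0$.
\end{proof}

\section{LAP bounds}\label{sec:lap}

\subsection{Estimate at infinity}

Let $\mu>0$, $\phi=R(z)\psi$ and $M=1$. We bound the terms on the right in Corollary~\ref{cor:two}. First,
\begin{equation}\label{eq:gam}
\|\gamma^{1/2}u\|^2\le2\mu\|\phi\|^2\le2\|\phi\|_{\cB^*}\|\psi\|_\cB.
\end{equation}
Second, $\theta_R\to0$ on each $I_j$ as $R\to\infty$. By \eqref{eq:ell} and Lemma~\ref{lem:coef},
\begin{equation}\label{eq:Y}
Y\le C\|\theta\psi\|_\cB+o(1)(\|\phi\|_{\cB^*}+\|\psi\|_\cB)\qquad\text{as }R\to\infty,
\end{equation}
uniformly in $z$. Third, for every $\eta\in(0,1)$,
\begin{equation}\label{eq:h}
\langle u,k^{-1}hu\rangle\le C\eta^{2\nu/(2-\nu)}\|u\|_{B^*}^2+\eta^{-1}\kappa(z)\|\gamma^{1/2}u\|^2.
\end{equation}
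To see this, let $\lambda<0$ and $k_*=|\lambda|^{-(2-\nu)/(2\nu)}$. Then $h\asymp(k/k_*)^{2\nu/(2-\nu)}$. Summing a geometric series over the set $\{k\le\eta k_*\}$ gives the first term. On the complement, $k^{-1}h\le(\eta k_*)^{-1}|\lambda|\mu^{-1}\gamma=\eta^{-1}\kappa(z)\gamma$.

Corollary~\ref{cor:two}, \eqref{eq:gam}--\eqref{eq:h} and Young's inequality yield the following.

\begin{proposition}\label{prop:tail}
For each $\eta>0$ there are $j_0$ and $C_\eta$ such that, for all $z\in\Omega_+(\rho,K)$,
\[
\sup_{j\ge j_0}\|\tau^{-1/2}1_j\phi\|\le\eta\|\phi\|_{\cB^*}+C_\eta\|\psi\|_\cB.
\]
\end{proposition}

\subsection{Proof of the LAP bounds}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By \eqref{eq:ell} it is enough to bound $\|R(z)\psi\|_{\cB^*}$. Suppose this is impossible. Then there are $z_n=\lambda_n+\ii\mu_n\in\Omega_+(\rho,K)$ and $\phi_n=R(z_n)\psi_n$ with
\[
\|\phi_n\|_{\cB^*(\lambda_n)}=1,\qquad\|\psi_n\|_{\cB(\lambda_n)}\to0.
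\]
Since $\|\phi_n\|\ge c$, the second inequality in \eqref{eq:gam} forces $\mu_n\to0$. As $\kappa(z_n)\le K$, we may assume $z_n\to\lambda\in[0,\rho]$. By \eqref{eq:ell} we may also assume $\phi_n\to\phi$ in $L^2_{\mathrm{loc}}$. Then $\phi\in\cB^*(\lambda)$ and $(H-\lambda)\phi=0$.

Passing to the limit in Proposition~\ref{prop:tail} gives $\sup_{j\ge j_0}\|\tau^{-1/2}1_j\phi\|\le\eta$ for every $\eta$. Thus $\phi\in\cB_0^*(\lambda)$, and $\phi=0$ by Theorem~\ref{thm:rellich}. But Proposition~\ref{prop:tail} with $\eta=1/2$ shows that, for large $n$, the supremum defining $\|\phi_n\|_{\cB^*(\lambda_n)}=1$ is attained at some $j<j_0$. This contradicts $\phi_n\to0$ in $L^2_{\mathrm{loc}}$.

The assertion on the spectrum follows from Stone's formula and Theorem~\ref{thm:rellich}.
\end{proof}

\section{Radiation conditions}\label{sec:rad}

\subsection{LAP and Sommerfeld uniqueness}

Fix a real $\varphi\in C_{\mathrm c}^\infty((1/2,4))$ with $\varphi=1$ on $[1,2]$. For $R=2^j$ put $\varphi_R=R^{-1/2}\varphi(s/R)$ and $u_R=\varphi_Ru$. Then $\|u\|_j\le\|u_R\|$ for $j\ge1$.

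\begin{lemma}\label{lem:flux}
Let $\lambda\ge0$, $\phi\in\langle x\rangle^t\cH$, $(H-\lambda)\phi\in\cB$ and $u=J\phi$. Fix $L$ so large that $n_j=\sup_i2^{-L|i-j|}\|u\|_i$ is finite. Suppose that $g(D)u\in B_0^*$ for some $g\in\cG$ with $g\ge c>0$ on $(-\infty,\delta']$. Then, as $j\to\infty$,
\[
\langle u_R,Du_R\rangle\ge\delta'\|u_R\|^2-o(1)(1+n_j)^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, $\|u_R\|+\|Du_R\|\le C(1+n_j)$. Apply Lemma~\ref{lem:calc}(1) with the temperate weight $CR^{-3/2}\min\{k/R,R/k\}^{L+2}$. It gives $\|[g(D),\varphi_R]u\|\le CR^{-1}n_j$. Hence $\|g(D)u_R\|\le o(1)(1+n_j)$. It remains to note that
\[
\langle u_R,(D-\delta')u_R\rangle\ge-\|1_{(-\infty,\delta']}(D)u_R\|\,\|(D-\delta')u_R\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:som}]
\textit{Step 1. Uniqueness.}
Let $\phi\in\langle x\rangle^t\cH$, $(H-\lambda)\phi=0$ and $g(D)u\in B_0^*$, with $g$ as in the theorem. By Green's formula, the flux $\Im\int\bar\phi\,\partial_r\phi$ through every sphere vanishes. This means that
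\begin{equation}\label{eq:flux}
\langle u_R,Du_R\rangle=\Re\langle\varphi_R^2u,Du\rangle=0\qquad\text{for large }R.
\end{equation}
Lemma~\ref{lem:flux} applies with some $\delta'>0$, and gives $\|u\|_j\le o(1)(1+n_j)$. Since $2^{-L|i-j|}n_i\le n_j$, it follows that $n_j\le o(1)+\eta(1+n_j)$ for every $\eta>0$. So $n_j\to0$ and $\phi\in\cB_0^*$. By Theorem~\ref{thm:rellich}, $\phi=0$.

\smallskip\noindent\textit{Step 2. Existence.}
Let $z_n\to\lambda$ with $\Im z_n>0$ and $\kappa(z_n)\to0$. Let $\psi_n$ be bounded in $\cB(\lambda)$ and converge weakly in $L^2_{\mathrm{loc}}$ to $\psi$. Assume also that $\sum_{j\ge j_0}\|\tau^{1/2}1_j\psi_n\|\to0$ as $j_0\to\infty$, uniformly in $n$. For large $n$, the weight $\tau$ at $\lambda_n=\Re z_n$ is at most a constant times the weight at $\lambda$. So $\phi_n=R(z_n)\psi_n$ is bounded in $\cB^*(\lambda_n)$ by Theorem~\ref{thm:bound}. By \eqref{eq:ell}, a subsequence converges in $L^2_{\mathrm{loc}}$ to a solution $\phi\in\cB^*(\lambda)$ of $(H-\lambda)\phi=\psi$.

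The transforms $u_n$ of $\phi_n$, taken at $\lambda_n$, are bounded in $B^*$ and converge in $L^2_{\mathrm{loc}}$ to $u=J\phi$. Hence $\chi(D)u_n\to\chi(D)u$ in $kL^2$. Apply \eqref{eq:A} with $M=1$ and $R=2^j$. Here $\gamma_-=0$ and $\theta^2/k\le C/R$. By \eqref{eq:gam}--\eqref{eq:h},
\[
\|\chi(D)u_n\|_j^2\le o(1)+C\eta^{2\nu/(2-\nu)}+C\eta^{-1}\kappa(z_n),
\]
where $o(1)\to0$ as $j\to\infty$, uniformly in $n$. Let $n\to\infty$, and then $\eta\to0$. We find that $\chi(D)u\in B_0^*$.

Given $g\in\cG$ supported in $(-\infty,\delta)$, choose $\delta_1$ so that $\supp g\subset(-\infty,\delta_1)$. Then $g/\chi\in\cG$, and therefore
\begin{equation}\label{eq:out}
g(D)J\phi\in B_0^*\qquad\text{for all }g\in\cG\text{ with }\supp g\subset(-\infty,\delta).
\end{equation}
By Step 1, the limit $\phi$ depends only on $\lambda$ and $\psi$. So the whole sequence converges. Define $R(\lambda+\ii0)\psi=\phi$. This operator is bounded from $\cB(\lambda)$ to $\cB^*(\lambda)$, and it has the characterization in (2).

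\smallskip\noindent\textit{Step 3. Norm convergence.}
Let $t>1/2+\nu/4$, and let $\psi_n\to\psi$ weakly in $\langle x\rangle^{-t}\cH$. Step 2 applies, and $\phi_n$ is bounded in $\cB^*(0)$. Hence $R(z_n)\psi_n\to R(\lambda+\ii0)\psi$ in $\langle x\rangle^t\cH$. By \eqref{eq:ell}, $R(\lambda+\ii0)$ is compact between these spaces. Thus $(R(z_n)-R(\lambda+\ii0))\psi_n\to0$ for every such sequence, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:som}]
Put $m=N/k^2$, so that $m\asymp1$. The stated condition means that $(D-m^{1/2})u\in B_0^*$. If $\phi\in\cB^*$ satisfies it and $\psi=0$, then \eqref{eq:flux} gives $\|m^{1/4}u_R\|\to0$, and so $\phi=0$. It remains to show that $\phi=R(\lambda+\ii0)\psi$ satisfies the condition. For this we are free to choose $U$.

Let $V_t$ be the average of $V(\ee^{t'}x)$ against a smooth probability density supported in $0\le t'\le t$. For $r\ge r_0$ let $U$ be the spherical mean of $-V_t$, and extend it smoothly and positively to $r\geq0$. This $U$ is admissible, with $\partial_r(r^2U)\ge\epsilon rU$ for $r\ge r_0$. By \eqref{eq:V1}, \eqref{eq:V2} and the hypothesis of the corollary,
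\[
|V+U|+|r\partial_r(V+U)|\le\bigl(Ct+\varpi(t)+C_to(1)\bigr)r^{-\nu}\qquad\text{as }r\to\infty.
\]
Given $\eta\in(0,1/2)$, we can thus choose $t$ so that $|m-1|\le\eta$ for large $r$ and \eqref{eq:delta} holds with $\delta=1-\eta$.

Pairing \eqref{eq:line} with $\varphi_R^2u$ gives $\|Du_R\|^2\le(1+\eta)\|u_R\|^2+o(1)$. By \eqref{eq:out} and Lemma~\ref{lem:flux}, $\langle u_R,Du_R\rangle\ge(1-2\eta)\|u_R\|^2-o(1)$. Hence
\[
\|(D-1)u_R\|^2\le5\eta\|u_R\|^2+o(1).
\]
In terms of $\phi$, and with the original choice of $a$ and $\tau$, this says that
\[
\limsup_{j\to\infty}\bigl\|\tau^{-1/2}a^{-1}1_j\bigl(p_r-|2(\lambda-V)|^{1/2}\bigr)\phi\bigr\|\le C\eta^{1/2}\|\phi\|_{\cB^*}.
\]
The constant $C$ involves $U$ only through the bounds $U\asymp r^{-\nu}$ at infinity, so it is independent of $\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Radiation condition bounds}

Assumption~\ref{as:2} is now in force. Let $z\in\Gamma_+(\rho,\vartheta)$, $\phi=R(z)\psi$ and $Z=\|\tau^\beta\psi\|_\cB$. We have $k\gamma\asymp\mu\tau$. So Theorem~\ref{thm:bound}, \eqref{eq:ell} and \eqref{eq:gam} give
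\begin{equation}\label{eq:base}
\|(1+\mu\tau)^{1/2}u\|_{B^*}+\|\gamma^{1/2}u\|+\|\tau^\beta f\|_B\le CZ.
\end{equation}
The bounds for $z=\lambda+\ii0$ follow from those for $\mu>0$ by letting $\mu\downarrow0$ and using weak lower semicontinuity on each shell.

\begin{proof}[Proof of Theorem~\ref{thm:rad}(1)]
Take $M=2$, $R=2^j$ and $w=\min\{\tau^\beta,L\}$ with $L\geq1$. By \eqref{eq:tau}, the inequality \eqref{eq:w} applies, and $w\le Ck^\sigma\le Ck$. By Lemma~\ref{lem:coef} and \eqref{eq:base},
\[
w_jY\le C\|wf\|_B+C\|u\|_{B^*}\sum_i2^{(j-i)\sigma}\min\{2^{i-j},1\}^2\le CZ.
\]
Also $w_j\|k^{-1}\gamma^{1/2}\theta u\|\le C\|\gamma^{1/2}u\|\le CZ$. Multiply \eqref{eq:B} by $w_j^2$ and take the supremum in $j$. We get
\[
\|w(1+\mu\tau)^{1/2}u_-\|_{B^*}^2\le CZ(\|wu_-\|_{B^*}+Z).
\]
The right-hand side is finite, so the left-hand side is at most $CZ^2$. Letting $L\to\infty$ proves \eqref{eq:rad1} for $g=\chi$. For general $g$, choose $\delta_1$ as before and write $g=(g/\chi)\chi$.
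\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rad}(2)]
We use the classical factorization of the radial part, as in \cite{IS,IT}, but with weights that are functions of $k$. Take $U=-V$ for $r\ge r_0$. No Fourier multiplier is used in this proof, and \eqref{eq:line}, \eqref{eq:tau} and \eqref{eq:base} need only two derivatives of $U$.

Now $N=k^2$, and $k'\asymp1$ on $\supp u$. Put $b=a^{-1}\sqrt{2(z-V)}$, so that $b^2=1-h+\ii\gamma$. In the sector,
\[
|b|\ge c,\qquad\Im b\ge\frac{\gamma}{2|b|},\qquad|b'|\le\frac{C\gamma}{k|b|}.
\]
The function $y=(D-b)u$ satisfies
\[
(D+b)y=-k^{-2}\Lambda u+f_1,\qquad f_1=f-\tilde qu+\ii b'u.
\]
Let $(\cdot,\cdot)$ and $|\cdot|$ refer to $L^2(\mathbb S^{d-1})$, and put $A=k^{-2}|\Lambda^{1/2}u|^2$. In the derivative of $|y|^2-A$ the mixed terms cancel, and
\[
(|y|^2-A)'=2(\Im b)|y|^2+2(k'/k+\Im b)A+2\Re(y,\ii f_1).
\]
Also $|y||b'||u|\le(\Im b)|y|^2+Ck^{-2}\gamma|u|^2$.

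Fix $M\in(\beta/\beta_0,1)$, and in this proof let $\theta=\theta_R=(k/(k+R))^M$. Then $0\le\theta'/\theta\le Mk'/k$. Since $\phi\in H^2(\R^d)$, the function $|y|^2-A$ is integrable. Integrating the derivative of $\theta^2(|y|^2-A)$ therefore gives
\begin{equation}\label{eq:loc}
\int\Bigl(\theta\theta'|y|^2+(1-M)\theta^2\frac{k'}kA\Bigr)\dd s\le\int\theta^2\bigl(|y||f-\tilde qu|+Ck^{-2}\gamma|u|^2\bigr)\dd s.
\end{equation}
Because $\beta<\beta_c$, we have $\|\tau^\beta(f-\tilde qu)\|_B\le CZ$. The inequality \eqref{eq:w} holds for the present $\theta$ and $w=\min\{\tau^\beta,L\}$. Multiply \eqref{eq:loc} for $R=2^j$ by $w_j^2$ and take the supremum in $j$. This gives $\|wy\|_{B^*}^2\le CZ(\|wy\|_{B^*}+Z)$, and hence $\|\tau^\beta y\|_{B^*}\le CZ$.

If $\beta>0$, then $\sum_j\tau_j^{2\beta}\theta_{2^j}^2\asymp\tau^{2\beta}$ by \eqref{eq:tau}. Summing \eqref{eq:loc} over $R=2^j$ with the factors $\tau_j^{2\beta}$ gives $\int\tau^{2\beta}k^{-1}A\dd s\le CZ^2$. For $\beta=0$ the same bound follows from \eqref{eq:loc} with $R=1$.

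These two bounds are \eqref{eq:rad2} outside a ball, up to a term controlled by $\|\tau^\beta k^{-1}u\|_{B^*}\le CZ$. Inside the ball use Theorem~\ref{thm:bound}.
\end{proof}

\subsection{H\"older continuity}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Let $\phi_1=R(\bar z)\psi_1$, $\phi_2=R(z)\psi_2$, $u_i=J\phi_i$ and $Z_i=\|\tau^\beta\psi_i\|_\cB$. Then $\langle\psi_1,R(z)^2\psi_2\rangle=\langle\phi_1,\phi_2\rangle$. By Theorem~\ref{thm:bound}, this differs from $\langle a^{-2}u_1,u_2\rangle$ by at most $CZ_1Z_2$. With $g$ as in Theorem~\ref{thm:som}(2),
\[
\langle a^{-2}u_1,u_2\rangle=\langle a^{-2}u_1,g(D)u_2\rangle+\langle a^{-2}(1-g)(D)u_1,u_2\rangle-\langle[g(D),a^{-2}]u_1,u_2\rangle.
\]
The upper sign of \eqref{eq:rad1} applies to $g(D)u_2$. The lower sign applies to $(1-g)(D)u_1$, because $1-g$ is supported in $[0,\infty)$. The commutator is $O(a^{-2}k^{-1})$, and $k^{-1}\le C\tau^{-\beta}$. Using also \eqref{eq:base} and $ka^{-2}\asymp\tau$, we obtain
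\[
|\langle\psi_1,R(z)^2\psi_2\rangle|\le CZ_1Z_2\Bigl(1+\sum_j\frac{\tau_j^{1-\beta}}{1+\mu\tau_j}\Bigr)\le C\mu^{\beta-1}Z_1Z_2.
\]
In the last step we used $0<\beta<1$ and the geometric growth of $\tau_j$ from \eqref{eq:tau}.

Now let $l=|z-z'|$, and integrate $R(\cdot)^2$ along the polygon through $z$, $z+\ii l$, $z'+\ii l$ and $z'$. It lies in $\Gamma_+(3\rho,\vartheta)$, and its points have real part at least $\lambda_0$. Since $\tau$ is nonincreasing in $\lambda$, each of the three segments contributes at most $Cl^\beta$.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The spectral region}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(1)]
The essential spectrum of $H$ is $[0,\infty)$, and $V+q\le-cr^{-\nu}$ at infinity. Dilated test functions with disjoint supports then show that $H$ has infinitely many negative eigenvalues.

Let $H\phi=\lambda\phi$ with $\|\phi\|=1$ and $\lambda<0$ small. Choose $L=C_0|\lambda|^{-1/\nu}$ with $C_0$ so large that $V+q\ge\lambda/2$ for $r\ge L$. Since $\phi\in H^2$, we may use \eqref{eq:ims} with $\eta=\min\{(r/L-1)_+^2,n\}$, which satisfies $|\nabla\eta|^2\le4L^{-2}\eta$. It gives $\|\eta\phi\|\le4/(|\lambda|L^2)\le C$. Letting $n\to\infty$, we get $\|(1+r/L)^2\phi\|\le C$, and therefore
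\[
\|\phi\|_{\cB(\lambda)}^2\le CL^{1+\nu/2}\le C|\lambda|^{-(2+\nu)/(2\nu)}.
\]
The claim follows from
\[
\mu^{-1}=|\langle\phi,R(\lambda\pm\ii\mu)\phi\rangle|\le\|R(\lambda\pm\ii\mu)\|_{\cB(\lambda)\to\cB^*(\lambda)}\|\phi\|_{\cB(\lambda)}^2.\qedhere
\]
\end{proof}

\subsection{Counterexamples}

Both examples are of von Neumann--Wigner type \cite{NW}. Take $\lambda=0$ and $U=\frac12r^{-\nu}$ for large $r$. There $r\partial_r=k\partial_s$, with $k$ an affine function of $s$. A radial function $\phi$ solves $H\phi=0$ for large $r$ exactly when $u=J\phi$ solves
\begin{equation}\label{eq:ode}
u''=\bigl((V+q)/U+\tilde q_0\bigr)u,
\end{equation}
where $\tilde q_0$ is a constant multiple of $k^{-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}(2)]
Mollify $s^{-1}\varpi(s^{-1})$ in $\log s$. This gives a smooth $\eta\asymp s^{-1}\varpi(s^{-1})$ on $[1,\infty)$ with $|\eta^{(n)}|\le C_n\eta s^{-n}$. Put
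\[
u(s)=\exp\Bigl(-\int_1^s\eta(t)\sin^2t\dd t\Bigr)\sin s.
\]
Then \eqref{eq:ode} holds with $q=0$ and
\[
V=-U(1+v),\qquad v=2\eta\sin2s+\eta'\sin^2s-\eta^2\sin^4s+\tilde q_0.
\]
We have $|v|+|v'|+|v''|\le Cs^{-1}\varpi(s^{-1})$. Hence
\[
|r\partial_rv|\le C\varpi(s^{-1})\to0,\qquad|(r\partial_r)^2v|\le Cs\varpi(s^{-1}).
\]
The first bound gives \eqref{eq:V1} for any $\epsilon<2-\nu$ and large $r_0$. Together they show that the increment of $r\partial_rv$ from $r$ to $\ee^tr$, $0\le t\le1$, is at most
\[
C\varpi(s^{-1})\min\{1,st\}\le C\varpi(t).
\]
Here we used monotonicity if $st\ge1$ and concavity if $st<1$. The other contributions to \eqref{eq:V2} are at most $Ctr^{-\nu}\le C\varpi(t)r^{-\nu}$. So \eqref{eq:V2} holds with the modulus $C\varpi$.

Choose a large sphere on which the corresponding $\phi$ does not vanish. Continue $\phi$ inside it as a smooth radial function without zeros, and set $V=\Delta\phi/(2\phi)$ there. Then $V$ is smooth and $H\phi=0$ on $\R^d$. Since $\varpi$ is not Dini, $\int^\infty\eta\sin^2t\dd t=\infty$. So $u\to0$ and $\phi\in\cB_0^*(0)$.

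Suppose that $\|R(\ii\mu_n)\|_{\cB(0)\to\cB^*(0)}$ were bounded along some sequence $\mu_n\downarrow0$. For each $\psi\in C_{\mathrm c}^\infty$, a weak limit would give $\phi_1\in\cB^*(0)$ with $H\phi_1=\psi$. Let $\zeta_R$ be a standard cutoff to $\{r\le2R\}$. Then $\|[H,\zeta_R]\phi\|_{\cB(0)}\to0$ by \eqref{eq:ell}, and so
\[
\langle\phi,\psi\rangle=\lim_{R\to\infty}\langle[H,\zeta_R]\phi,\phi_1\rangle=0.
\]
This would force $\phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(3)]
For large $r$ take $V=-U$ and $q=U(s^{-1-\sigma}\cos2s-\tilde q_0)$, and extend both smoothly and radially. Then $|q|\le C\langle x\rangle^{-1-\nu'/2}$, and \eqref{eq:ode} reads
\[
u''+u=s^{-1-\sigma}(\cos2s)u.
\]
The coefficient on the right is integrable. So there is a solution with $u=\ee^{\ii s}+o(1)$ and $u'=\ii\ee^{\ii s}+o(1)$. Let $\phi$ be the corresponding radial function, cut off to large $r$. Then $\psi=H\phi$ has compact support, and $\phi=R(0+\ii0)\psi$ by Corollary~\ref{cor:som}.

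For $y=(D-1)u$ we have $(\ee^{\ii s}y)'=-\ii\ee^{\ii s}s^{-1-\sigma}(\cos2s)u$ at large $s$, and $y\to0$. Hence
\[
y(s)=\tfrac{\ii}{2\sigma}s^{-\sigma}\ee^{-\ii s}+o(s^{-\sigma}).
\]
Since $s^\sigma\asymp\tau^{\beta_c}$, the left-hand side of \eqref{eq:rad2} is infinite for $\beta>\beta_c$.

Finally, let $g\in C_{\mathrm c}^\infty((-\infty,0))$ with $g(-1)=1$, and put $g_1(\xi)=g(\xi)/(\xi-1)$. Then $g(D)u=g_1(D)y=-\frac12y+o(s^{-\sigma})$, because $g_1(D)$ is convolution with a Schwartz function. So the left-hand side of \eqref{eq:rad1} is infinite as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} W.~O. Amrein, A. Boutet de Monvel and V. Georgescu, \emph{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians}, Birkh\"auser, 1996.

\bibitem{DS} J. Derezi\'nski and E. Skibsted, \emph{Quantum scattering at low energies}, J. Funct. Anal. \textbf{257} (2009), 1828--1920.

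\bibitem{FS} S. Fournais and E. Skibsted, \emph{Zero energy asymptotics of the resolvent for a class of slowly decaying potentials}, Math. Z. \textbf{248} (2004), 593--633.

\bibitem{IS} K. Ito and E. Skibsted, \emph{Radiation condition bounds on manifolds with ends}, J. Funct. Anal. \textbf{278} (2020), 108449.

\bibitem{IT} K. Ito and T. Tagawa, \emph{Low-energy resolvent estimates for slowly decaying attractive potentials}, arXiv:2601.01102.

\bibitem{L} M.~D. Larsen, \emph{Limiting absorption principle and radiation conditions for Schr\"odinger operators with long-range potentials}, arXiv:2209.03291.

\bibitem{N} S. Nakamura, \emph{Low energy asymptotics for Schr\"odinger operators with slowly decreasing potentials}, Comm. Math. Phys. \textbf{161} (1994), 63--76.

\bibitem{NW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. \textbf{30} (1929), 465--467.

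\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics IV}, Academic Press, 1978.

\bibitem{R} S. Richard, \emph{Some improvements in the method of the weakly conjugate operator}, arXiv:math/0510504.

\bibitem{S} E. Skibsted, \emph{Sommerfeld radiation condition at threshold}, Comm. Partial Differential Equations \textbf{38} (2013), 1601--1625.

\bibitem{Su} E. Sussman, \emph{Hydrogen-like Schr\"odinger operators at low energies}, arXiv:2204.08355.

\bibitem{Y} D.~R. Yafaev, \emph{The low energy scattering for slowly decreasing potentials}, Comm. Math. Phys. \textbf{85} (1982), 177--196.

\end{thebibliography}

\end{document}
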